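# A short self-contained proof of the Bright–Dhar bound for spread Furstenberg sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bright and Dhar proved a lower bound for the Hausdorff dimension of a set that has $s$-dimensional intersections with $k$-planes in a $t$-dimensional set of directions. Their proof combines a covering argument in the affine Grassmannian with the Marstrand–Mattila slicing theorem, Héra's Furstenberg set theorem and the Bourgain–Oberlin maximal theorem. We give a short proof that quotes none of these results and assumes only textbook analysis. It also yields a stronger bound.

## 1. Introduction

Throughout, $\dim$ is Hausdorff dimension, $1\le k<n$, $d=n-k$, $0<s\le k$ and $0<t\le kd$. A Borel set $F\subset\mathbb R^n$ is an *$(s,t;k)$-spread Furstenberg set* if there is a set $\mathcal P$ of $k$-dimensional subspaces, with $\dim\mathcal P\ge t$, such that every $P\in\mathcal P$ has a translate meeting $F$ in a set of dimension at least $s$.

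**Theorem A** (Bright–Dhar [BD, Theorem 1.5]). *Let $k_0$ be the least positive integer with $\frac73 2^{k_0-2}+k_0\ge n$. If $k\ge k_0+1$ and $s>k_0$, then every $(s,t;k)$-spread Furstenberg set $F\subset\mathbb R^n$ satisfies*
$$\dim F\ge d+s-\frac{kd-t}{\lceil s\rceil-k_0+1}.$$

The proof in [BD] follows the finite field argument of Dhar, Dvir and Lund [DDL], in three stages.

1. The slicing theorem produces many $(k-k_0)$-planes having large intersection with $F$.
2. The dimension of this family of planes is estimated using the maximal theorem of Bourgain [Bo] and Oberlin [O1]. That theorem rests in turn on the Katz–Tao Kakeya maximal estimate [KT].
3. Héra's theorem [H] is applied to the family.

I know of no other proof of Theorem A. Recent related work includes sharp Furstenberg estimates for hyperplanes [CS, N] and positive measure theorems for sets containing whole $k$-discs [L].

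We prove the following stronger statement.

**Theorem 1.** *Let $j$ be an integer with $j<s$ and $d<(7/3)^{j-1}$. Every $(s,t;k)$-spread Furstenberg set $F\subset\mathbb R^n$ satisfies*
$$\dim F\ge d+s-\lambda\,(kd-t),\qquad \lambda=\frac{1+(d-1)(3/7)^{j-1}}{j}.$$

For example, when $k_0<s\le k_0+1$, the coefficient $1/2$ in Theorem A is replaced by one that is less than $2/k_0$ and never more than $1/2$.

*Theorem 1 implies Theorem A.* Take $j=\lceil s\rceil-1$ and write $j=k_0+i$ with $i\ge0$. The hypotheses give $1\le d\le\frac73 2^{k_0-2}-1$. Hence $k_0\ge2$ and $d<(7/3)^{k_0-1}$, so Theorem 1 applies. Moreover
$$2(d-1)(3/7)^{k_0-1}\le k_0-2,$$
because the left side is less than $2$, while $d\le3$ if $k_0=3$ and $d=1$ if $k_0=2$. Since $(i+2)(3/7)^i\le2$, it follows that
$$(i+2)\lambda\le\frac{(i+2)+(k_0-2)}{j}=1.$$
Finally, $i+2=\lceil s\rceil-k_0+1$. ∎

### Plan of the proof

Let $I=[-\frac12,\frac12]$. For a function $g$ on $I^j\times\mathbb R^d$ and a $d\times j$ matrix $A$ with columns $a_1,\dots,a_j\in I^d$, put
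$$T_jg(A,y)=\int_{I^j}g(x,y+Ax)\,dx,\qquad Ng(A)=\sup_{y\in\mathbb R^d}|T_jg(A,y)|.$$
Consider the inequality
$$\|Ng\|_{L^q(I^{dj})}\lesssim\|g\|_{L^p}\quad\text{for all continuous, compactly supported }g.\tag{1}$$
Theorem 1 follows from the next two propositions by letting $q\uparrow p/\lambda$.

**Proposition 2.** *If (1) holds for some integer $1\le j<s$ and some $1\le p,q<\infty$, then every $(s,t;k)$-spread Furstenberg set $F$ satisfies $\dim F\ge d+s-\frac pq(kd-t)$.*

**Proposition 3.** *If $d<(7/3)^{j-1}$, then (1) holds for $p=50d$ and all $1\le q<p/\lambda$.*

### What is new and what is borrowed

The main simplification is Proposition 2. As in [DDL, BD], we freeze $k-j$ directions and apply a Kakeya estimate in the quotient. However, we apply it directly to a projection of $F$, rescaled and **truncated at height 1**. A second moment computation shows that the truncation costs only a constant factor. No intermediate family of planes appears, so the slicing theorem, the geometry of the affine Grassmannian and Héra's theorem all drop out.

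Because of the truncation, only the ratio $q/p$ matters. We may therefore take $p$ large, and then (1) has a short direct proof. The scheme of that proof, iterated X-ray estimates together with $L^2$ smoothing, is due to Bourgain and Oberlin [Bo, O1, O2]. We add a symmetrization, modelled on Blei's mixed-norm inequality [Bl], which makes $q/p$ comparable to $j$. The X-ray estimate is a large-exponent variant of [O2, Theorem 1.1] and uses the six-slice configuration of Katz and Tao [KT]. We prove it by Cauchy–Schwarz, without the two-ends reduction or the pigeonholing in [O2].

The only results quoted are Frostman's lemma [M, Theorem 8.8], Plancherel's theorem, Riesz–Thorin interpolation, and the standard inequalities of Hölder, Minkowski, Jensen and Bernstein.

Implicit constants depend only on dimensions and exponents. The functions to which we apply $T_j$ are continuous and rapidly decreasing in $y$.

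## 2. Proof of Proposition 2

Write points of $\mathbb R^k$ as $(u,w)\in\mathbb R^j\times\mathbb R^{k-j}$, and let $d\rho$ be Haar probability measure on $O(k)$. The following lemma is the classical computation behind Marstrand's projection theorem.

**Lemma 4.** *Let $j<\sigma<k$. Let $\phi\ge0$ be a bounded Borel function supported in the unit ball of $\mathbb R^k$, with $\int_{B(x,r)}\phi\le r^\sigma$ for all $x$ and $r$. Put $h_\rho(u)=\int\phi(\rho(u,w))\,dw$. Then*
$$\int\phi\lesssim\iint\min\{1,h_\rho(u)\}\,du\,d\rho .$$

*Proof.* Clearly $\iint h_\rho=\int\phi$. By polar coordinates, and then by summing over dyadic annuli using $\sigma>j$,
$$\iint h_\rho^2=\iiint\phi(x)\,\phi(x+\rho(0,w))\,dw\,d\rho\,dx=C\iint\frac{\phi(x)\phi(x+z)}{|z|^{j}}\,dz\,dx\lesssim\int\phi .$$
Since $h^2\le\min\{1,h\}(h+h^2)$ for $h\ge0$, Cauchy–Schwarz gives
$$\Big(\int\phi\Big)^2\le\iint\min\{1,h_\rho\}\cdot\iint(h_\rho+h_\rho^2)\lesssim\iint\min\{1,h_\rho\}\cdot\int\phi.\qquad∎$$

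Now fix $\sigma\in(j,s)$ and $\alpha>\dim F$, and put
$$\tau=kd-\tfrac qp(d+\sigma-\alpha).$$
We show that $t\le\tau$. Letting $\sigma\uparrow s$ and $\alpha\downarrow\dim F$ then proves the proposition.

**Step 1: reduction to one scale.** Give $d\times k$ matrices the Euclidean norm. Let $\mathcal A$ be the set of matrices with $|A|\le\frac14$ for which, for some $b\in\mathbb R^d$,
$$\dim\{x\in\mathbb R^k:\ |x|\le\tfrac14,\ (x,Ax+b)\in F\}>\sigma .$$
The graph of $A$ depends on $A$ in a Lipschitz way, and finitely many rotated copies of the graphs with $|A|\le\frac14$ cover the Grassmannian. Countably many balls of radius $\frac14$ cover $\mathbb R^k$. Since dimension is countably stable and $t>0$, it suffices to prove $\dim\mathcal A\le\max\{\tau,0\}$ for every rigid image of $F$, which we again call $F$.

For each $i\ge1$, cover $F$ by balls with dyadic radii $r\le\frac14$ satisfying $\sum r^\alpha\le2^{-i}$. Let $E_l$ be the union of the balls of radius $2^{-l}$ from all these covers. Then $E_l$ consists of at most $2^{l\alpha}$ balls, and every point of $F$ lies in infinitely many $E_l$.

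Call a matrix $A$ with $|A|\le\frac14$ *$l$-rich* if, for some $b$, the set
$$\{x:\ |x|\le\tfrac14,\ (x,Ax+b)\in E_l\}$$
carries a measure $\mu$ of mass at least $l^{-2}$ with $\mu(B(x,r))\le r^\sigma$ for all $x$ and $r$. By Frostman's lemma and Borel–Cantelli, every $A\in\mathcal A$ is $l$-rich for infinitely many $l$.

**Step 2: project and truncate.** Fix $l\ge2$ and put $\delta=2^{-l}$. Choose a continuous, compactly supported $f\ge0$ on $\mathbb R^k\times\mathbb R^d$ that equals $1$ on the $2\delta$-neighbourhood of $E_l$ and has $\int f\lesssim\delta^{n-\alpha}$. For $\rho\in O(k)$ and a $d\times(k-j)$ matrix $A''$, define
$$g_{\rho,A''}(u,y)=\min\Big\{1,\ \delta^{\sigma-k}\int f\big(\rho(u,w),\,y+A''w\big)\,dw\Big\}.$$
This function takes values in $[0,1]$, so
$$\int g_{\rho,A''}^{\,p}\le\int g_{\rho,A''}\le\delta^{\sigma-k}\int f\lesssim\delta^{d+\sigma-\alpha}.$$

For $|A|\le\frac12$, split $A\rho=(A'_\rho,A''_\rho)$ into its first $j$ and last $k-j$ columns, and set
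$$M(A)=\int Ng_{\rho,A''_\rho}(A'_\rho)\,d\rho .$$
The map $A\mapsto A\rho$ is an isometry. So Jensen's inequality and (1), applied for each fixed $\rho$ and $A''$, give
$$\int_{|A|\le1/2}M(A)^q\,dA\lesssim\delta^{(d+\sigma-\alpha)q/p}=\delta^{kd-\tau}.\tag{2}$$

**Step 3: $M$ is large near rich matrices.** Let $A_0$ be $l$-rich, witnessed by $b$ and $\mu$, and let $|A-A_0|\le\delta$. Put $\phi(x)=\mu(B(x,\delta))/|B(0,\delta)|$. This is an average of translates of $\mu$. It is supported in $\{|x|\le\frac12\}$, satisfies the hypotheses of Lemma 4, and has $\int\phi\ge l^{-2}$.

If $\phi(x)>0$, then $(x,Ax+b)$ is within $2\delta$ of $E_l$. Therefore $\phi(x)\lesssim\delta^{\sigma-k}f(x,Ax+b)$. Substituting $x=\rho(u,w)$ and integrating in $w$, we obtain
$$\min\{1,h_\rho(u)\}\lesssim g_{\rho,A''_\rho}(u,\,b+A'_\rho u).$$
Integrate over $u\in I^j$ and over $\rho$. Lemma 4 gives $M(A)\gtrsim l^{-2}$.

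By (2), any $2\delta$-separated set of $l$-rich matrices thus has $\lesssim l^{2q}\delta^{-\tau}$ elements. So the $l$-rich matrices can be covered by $\lesssim l^{2q}2^{l\tau}$ balls of radius $2^{1-l}$. For every $L$, the balls with $l\ge L$ cover $\mathcal A$. Since $\sum_l l^{2q}2^{l(\tau-\tau')}<\infty$ for all $\tau'>\tau$, we conclude that $\dim\mathcal A\le\max\{\tau,0\}$. ∎

## 3. Proof of Proposition 3

From now on $p=50d$, and $T=T_1$ is the X-ray transform,
$$Tf(a,y)=\int_If(x,y+xa)\,dx .$$
In a mixed norm such as $L^q_aL^r_y$, the rightmost norm is taken first. We use two standard facts.

* **Hölder:** a mixed norm is a log-convex function of the reciprocals of its exponents.
* **Minkowski:** swapping two adjacent norms so that the smaller exponent moves to the left does not decrease the mixed norm.

The following estimate is proved in Section 4.

**Lemma 5.** *For $p\le r<\infty$, we have $\|Tf\|_{L^{7r/4}_aL^{7r/3}_y}\lesssim\|f\|_{L^p_xL^r_y}$.*

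**Step 1: smoothing.** Let $P_R$, for $R=1,2,4,\dots$, be smooth Littlewood–Paley projections in $y$ that sum to the identity. Thus $P_1$ localizes to $|\xi|\lesssim1$, and $P_R$ localizes to $|\xi|\sim R$ for $R>1$. We claim that
$$\|TP_Rf\|_{L^p_aL^p_y}\lesssim R^{-1/p}\|f\|_{L^p}.\tag{3}$$
This is immediate for $R=1$, and also with $\infty$ in place of $p$. By Riesz–Thorin, it suffices to prove it with $2$ in place of $p$. Take Fourier transforms in $y$, and let $\xi_i$ be a coordinate of $\xi$ of largest modulus. Plancherel's theorem in the $i$-th coordinate of $a$ gives
$$\int_{I^d}|\widehat{Tf}(a,\xi)|^2\,da=\int_{I^d}\Big|\int_I\hat f(x,\xi)\,e^{2\pi\mathrm i\,xa\cdot\xi}\,dx\Big|^2da\le\frac1{|\xi_i|}\int_I|\hat f(x,\xi)|^2\,dx .$$
Integrating over $|\xi|\sim R$ proves the claim.

**Step 2: iteration.** Let $\gamma\in[0,1]$, to be chosen later, and define
$$\frac1{q_1}=\frac{4+3\gamma}{7p},\qquad\frac1{r_1}=\frac{3+4\gamma}{7p},\qquad q_{i+1}=\tfrac74r_i,\qquad r_{i+1}=\tfrac73r_i .$$
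Then $p\le q_1\le r_1\le q_2\le r_2\le\cdots$. Write $X_i=L^{q_1}_{a_1}\cdots L^{q_i}_{a_i}$. We claim that, for $g$ on $I^i\times\mathbb R^d$,
$$\|T_iP_Rg\|_{X_iL^{r_i}_y}\lesssim R^{-\gamma/p}\|g\|_{L^p}.\tag{4}$$

For $i=1$, this follows by Hölder from (3), with weight $\gamma$, and Lemma 5 for $r=p$, with weight $1-\gamma$.

For the inductive step, let $g^x$ denote $g$ with the variable $x_{i+1}$ frozen at $x$. For fixed $a_1,\dots,a_i$, the function $T_{i+1}P_Rg$ is the X-ray transform of $(x,y)\mapsto T_iP_Rg^x(a_1,\dots,a_i,y)$. Lemma 5, Minkowski and the inductive hypothesis give, in turn,
$$\|T_{i+1}P_Rg\|_{X_{i+1}L^{r_{i+1}}_y}\lesssim\|T_iP_Rg^x\|_{X_iL^p_xL^{r_i}_y}\le\|T_iP_Rg^x\|_{L^p_xX_iL^{r_i}_y}\lesssim R^{-\gamma/p}\|g\|_{L^p}.$$
This proves (4).

The function $T_jP_Rg(A,\cdot)$ has frequencies $|\xi|\lesssim R$. By Bernstein's inequality, its supremum is $\lesssim R^{d/r_j}$ times its $L^{r_j}$ norm. Hence
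$$\|NP_Rg\|_{X_j}\lesssim R^{-\eta}\|g\|_{L^p},\qquad\eta=\frac\gamma p-\frac d{r_j}.$$
The number $\eta$ is continuous in $\gamma$ and negative at $\gamma=0$. At $\gamma=1$ it equals $(1-d(3/7)^{j-1})/p$, which is positive. So we can choose $\gamma$ to make $\eta$ positive and as small as we like. Since $\sum_RP_Rg$ converges uniformly to $g$, summing over $R$ gives
$$\|Ng\|_{L^{q_1}_{a_1}\cdots L^{q_j}_{a_j}}\lesssim\|g\|_{L^p}.\tag{5}$$

**Step 3: symmetrization.** Permuting the variables $x_1,\dots,x_j$ of $g$ permutes the arguments of $Ng$. So (5) holds with the columns $a_i$ in any order. The exponents in (5) increase from left to right, so by Minkowski, reordering the norms cannot increase the left side. Thus, for every permutation $\pi$,
$$\|Ng\|_{L^{q_{\pi(1)}}_{a_1}\cdots L^{q_{\pi(j)}}_{a_j}}\lesssim\|g\|_{L^p}.$$
Applying Hölder to the $j$ cyclic permutations, with equal weights, gives (1) with $j/q=\sum_{i=1}^j1/q_i$.

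This sum telescopes, because $\frac1{q_1}+\frac1{r_1}=\frac{1+\gamma}p$ and $\frac1{q_{i+1}}+\frac1{r_{i+1}}=\frac1{r_i}$. Using $r_j\ge(7/3)^{j-1}p$, we get
$$\frac jq=\frac{1+\gamma}p-\frac1{r_j}=\frac1p+\frac{d-1}{r_j}+\eta\le\frac{j\lambda}p+\eta .$$
Since $\eta$ is arbitrarily small and $I^{dj}$ has measure $1$, inequality (1) holds for all $1\le q<p/\lambda$. ∎

## 4. Proof of Lemma 5

We may assume $f\ge0$. Put $m(x)=\|f(x,\cdot)\|_{L^r}$. As a model, note that two points determine a line, so Minkowski's inequality and a change of variables give
$$\|Tf\|_{L^{2r}}^2\le\iint|x-x'|^{-d/r}\,m(x)\,m(x')\,dx\,dx'.$$
This multiplies the exponent by $2$. To reach the factor $7/3$ in the definition of $k_0$, we run the same argument with six points instead of two.

Given real numbers $x_0,\dots,x_5$ with $x_i\ne x_0$ for $i\ge1$, put
$$u_i=\frac1{x_i-x_0},\qquad\Delta=|x_1-x_0|\,|x_3-x_0|\,|x_5-x_0|\,|x_2-x_4| .$$
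Call the tuple *admissible* if $\Delta>0$ and, for some $c\in\mathbb R$,
$$u_2-u_5=cu_1,\qquad u_4-u_5=cu_3.\tag{6}$$
For an admissible tuple,
$$c(u_1-u_3)=u_2-u_4=u_2u_4(x_4-x_2)\ne0.\tag{7}$$

**Lemma 6.** *Let $(x_0,\dots,x_5)$ be admissible, and let $f_0,\dots,f_5\ge0$ be continuous and rapidly decreasing on $\mathbb R^d$. Then $H(a,y)=f_0(y+x_0a)^2\prod_{i=1}^5f_i(y+x_ia)$ satisfies*
$$\|H\|_{L^{1/4}_aL^{1/3}_y}\le\Delta^{-d}\,\|f_0\|_1^2\prod_{i=1}^5\|f_i\|_1 .$$

*Proof.* We let $a$ range over all of $\mathbb R^d$. We may assume that $\|f_i\|_1=1$ for all $i$ and, after replacing $y$ by $y-x_0a$, that $x_0=0$. Put
$$w(a,y)=\frac{H(a,y)^{1/3}}{\int H(a,y')^{1/3}\,dy'},$$
with $0/0=0$. Then $\int w(a,y)\,dy\le1$ for each $a$, and the norm to be estimated equals $S^4$, where $S=\iint(wH)^{1/4}$.

For $i\ge1$ let $F_i(v)=f_i(x_iv)$, so that $f_i(y+x_ia)=F_i(a+u_iy)$ and $\|F_i\|_1=|u_i|^d$. Then $wH=f_0(y)^2\,UV$, where
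$$U(a,y)=w(a,y)\,F_1(a+u_1y)\,F_3(a+u_3y),$$
$$V(a,y)=F_2(a+u_2y)\,F_4(a+u_4y)\,F_5(a+u_5y).$$
Cauchy–Schwarz in $a$, and then in $y$, gives
$$S^2\le\iiint\big(U(a,y)\,V(a',y)\big)^{1/2}\,da'\,da\,dy .$$

Substitute $a'=z+ca-u_5y$. Put $G_z(v)=F_1(v)F_2(z+cv)$ and $K_z(v)=F_3(v)F_4(z+cv)$. By (6),
$$U(a,y)\,V(a',y)=\big[G_z(a+u_1y)\,K_z(a+u_3y)\big]\cdot\big[w(a,y)\,F_5(z+ca)\big].$$
For fixed $z$, the integral of the first bracket over $(a,y)$ is $|u_1-u_3|^{-d}\|G_z\|_1\|K_z\|_1$. The integral of the second is at most $|u_5/c|^d$. Also $\int\|G_z\|_1\,dz=|u_1u_2|^d$ and $\int\|K_z\|_1\,dz=|u_3u_4|^d$. So Cauchy–Schwarz in $(a,y)$, and then in $z$, gives
$$S^4\le\left|\frac{u_1u_2u_3u_4u_5}{c\,(u_1-u_3)}\right|^{d}=\Delta^{-d},$$
where the equality follows from (7). ∎

**Lemma 7.** *There is a random tuple $(x_0,\dots,x_5)$, almost surely admissible and with each $x_i$ uniform on $I$, such that:*

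1. *$\big(\int_I\phi\big)^7\le\mathbb E\big[\phi(x_0)^2\prod_{i=1}^5\phi(x_i)\big]$ for every continuous $\phi\ge0$;*
2. *$\mathbb E\,\Delta^{-\theta}<\infty$ for $0<\theta<1/6$.*

*Proof.* Let $x_0,x_1,x_2,x_5$ be independent and uniform on $I$. Put $c=(x_1-x_0)(u_2-u_5)$ and $Z=(x_0,x_5,c)$. Let $(x_3,x_4)$ be a conditionally independent copy of $(x_1,x_2)$ given $Z$. Then $(Z,x_3,x_4)$ has the same law as $(Z,x_1,x_2)$. Hence every $x_i$ is uniform, and (6) holds almost surely.

By the conditional Jensen inequality,
$$\mathbb E\Big[\prod_{i=1}^4\phi(x_i)\,\Big|\,x_0,x_5\Big]=\mathbb E\Big[\,\mathbb E[\phi(x_1)\phi(x_2)\mid Z]^2\,\Big|\,x_0,x_5\Big]\ge\Big(\int_I\phi\Big)^4 .$$
Multiplying by $\phi(x_0)^2\phi(x_5)$, taking expectations and using $\int_I\phi^2\ge(\int_I\phi)^2$ proves part 1.

For part 2, note that given $x_0,x_2,x_5$, the variable $c$ is uniform on an interval of length $|u_2-u_5|\ge|x_2-x_5|$. So $(Z,x_2)$ has a density bounded by $|x_2-x_5|^{-1}$. Let $\Psi$ be the density of $Z$. Then the conditional density of $x_4$ given $(Z,x_2)$ is at most $\big(|x_4-x_5|\,\Psi(Z)\big)^{-1}$.

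Let $\varepsilon>0$. Outside an event of probability at most $10\varepsilon$, the five distances $|x_4-x_5|$ and $|x_i-x_0|$, for $i=1,2,3,5$, are all at least $\varepsilon$. In that case $|c|\le2/\varepsilon$, and $\Delta<\varepsilon^6$ forces $|x_2-x_4|<\varepsilon^3$. Therefore
$$\mathbb P(\Delta<\varepsilon^6)\le10\varepsilon+\int_{|c|\le2/\varepsilon,\ \Psi>0}\frac{2\varepsilon^3}{\varepsilon\,\Psi(Z)}\,\Psi(Z)\,dZ\le18\varepsilon .$$
This proves part 2, and it shows that $\Delta>0$ almost surely. ∎

*Proof of Lemma 5.* For each $(a,y)$, apply part 1 of Lemma 7 to $\phi(x)=f(x,y+xa)$. Then apply Minkowski's integral inequality, Lemma 6 with $f_i=f(x_i,\cdot)^r$, and Hölder's inequality with eight factors:
$$\begin{aligned}
\|Tf\|^7_{L^{7r/4}_aL^{7r/3}_y}
&\le\mathbb E\,\Big\|f(x_0,y+x_0a)^2\prod_{i=1}^5f(x_i,y+x_ia)\Big\|_{L^{r/4}_aL^{r/3}_y}\\
&\le\mathbb E\Big[\Delta^{-d/r}\,m(x_0)^2\prod_{i=1}^5m(x_i)\Big]\\
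&\le\big(\mathbb E\,\Delta^{-8d/r}\big)^{1/8}\,\|m\|_{L^8(I)}^7 .
\end{aligned}$$
The last expectation is finite because $8d/r\le8/50<1/6$. Finally, $\|m\|_{L^8(I)}\le\|m\|_{L^p(I)}=\|f\|_{L^p_xL^r_y}$. ∎

This completes the proof of Theorem 1, and hence of Theorem A.

## References

[Bl] R. Blei, *Fractional Cartesian products of sets*, Ann. Inst. Fourier 29 (1979), 79–105.

[Bo] J. Bourgain, *Besicovitch type maximal operators and applications to Fourier analysis*, Geom. Funct. Anal. 1 (1991), 147–187.

[BD] P. Bright and M. Dhar, *Spread Furstenberg sets*, arXiv:2412.18193.

[CS] M. Csörnyei and D. M. Stull, *Hyperplane incidences and distance sets in higher dimensions*, arXiv:2609.38742.

[DDL] M. Dhar, Z. Dvir and B. Lund, *Simple proofs for Furstenberg sets over finite fields*, Discrete Analysis 2021:22.

[H] K. Héra, *Hausdorff dimension of Furstenberg-type sets associated to families of affine subspaces*, arXiv:1809.04666.

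[KT] N. H. Katz and T. Tao, *New bounds for Kakeya problems*, J. Anal. Math. 87 (2002), 231–263.

[L] L. Li, *On the positive Lebesgue measure of $(n,k,t)$-sets*, arXiv:2610.33734.

[M] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[N] P. Nie, *Hyperplane Furstenberg sets in higher dimensions*, arXiv:2611.03504.

[O1] R. Oberlin, *Bounds for Kakeya-type maximal operators associated with $k$-planes*, arXiv:math/0512377.

[O2] R. Oberlin, *Two bounds for the x-ray transform*, arXiv:math/0610942.
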